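\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\al}{{\alpha}}
\newcommand{\de}{{\delta}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ga}{{\gamma}}
\newcommand{\ka}{{\kappa}}
\newcommand{\om}{{\omega}}
\newcommand{\si}{{\sigma}}
\newcommand{\lm}{{\lambda}}
\newcommand{\ph}{{\varphi}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title[Tree approximation and Cheeger inequalities]
{Tree approximation and Cheeger inequalities for the whole spectrum of graph Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}


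\begin{abstract} \noindent
We show that, up to polylogarithmic factors, every finite weighted graph has the same capacities and, for all vertex measures at once, the same eigenvalue counting function as a single tree, and that its Green function is an average of Green functions of trees. This gives two-sided Cheeger-type estimates for the whole spectrum of finite and infinite graphs in terms of one nested family of sets. No assumption on degrees, weights or geometry is made.
\end{abstract}
\maketitle

\section{Introduction}

Cheeger's inequality \cite{Ch} bounds the bottom of the spectrum of a manifold from below by the square of an isoperimetric constant. Dodziuk \cite{Do} and Dodziuk/Kendall \cite{DK} carried it over to graphs with a bounded Laplacian. Bauer/Keller/Wojciechowski \cite{BKW} removed the boundedness assumption by measuring boundaries with an intrinsic metric. Their inequality holds on every weighted graph, but it is far from determining the spectrum. It concerns only the bottom of the (essential) spectrum, it has no converse, and the boundary measure has to be adapted to the vertex measure. Much more is known in Euclidean space. There, the eigenvalues of weighted Laplacians and Schr\"odinger operators are estimated by counting the dyadic cubes on which the weight is large \cite{BS,Fe,KS}, and the same cubes serve for all weights. This raises the question whether a general graph, with no volume doubling, no Poincar\'e inequality and no degree bound, has any substitute for the dyadic cubes.

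We show that it always has. For every weighted graph on $n$ vertices we construct a family of sets $C$, any two of them nested or disjoint, together with boundary measures $|\partial C|$. For any vertex measure $m$, let $\al_{0}\le\al_{1}\le\dots$ be the ratios $|\partial C|/m(C)$. Then the eigenvalues $\lm_{0}\le\lm_{1}\le\dots$ of the Laplacian on $\ell^{2}(m)$ satisfy
\[
K^{-1}\al_{k}\le\lm_{k}\le K\al_{Kk}\qquad\mbox{for all }k,
\]
where $K$ is an integer bounded by a constant times a power of $\log n$. Behind this is a structure theorem. The sets form a weighted tree which has, up to the same kind of loss, the capacities and the spectra of the graph. Moreover, the tree can be chosen at random in such a way that its expected Green function is comparable, as a quadratic form, to the Green function of the graph. For infinite graphs we obtain upper and lower bounds on the eigenvalue counting function and on the bottom of the essential spectrum, with a loss that is polylogarithmic in the index of a vertex. A logarithmic loss cannot be avoided, although we have not optimized the exponents.

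Estimates of higher eigenvalues by isoperimetric quantities have received much attention, see \cite{LOT,Mi} for higher order Cheeger inequalities and \cite{GNY,HMW} for versions based on Maz'ya's isocapacitary constants \cite{Ma}. In these works the test sets depend on the measure and on the index of the eigenvalue. The equivalence of capacities with capacities on a tree is known for Euclidean and Ahlfors regular spaces \cite{ARSW,BP,HW}. For general graphs there are two celebrated approximation theorems by trees. Bartal \cite{Ba} approximates distances by a random tree, see also \cite{FRT}, and R\"acke \cite{R} approximates all cuts by a single tree. These results concern the $\ell^{\infty}$ and the $\ell^{1}$ norm of the gradient. Our theorem is a counterpart of both for the $\ell^{2}$ norm. R\"acke's trees were compared with the Laplacian in \cite{MMPRW}, but with a loss which is polynomial in $n$ in general. We are not aware of an earlier polylogarithmic tree approximation for capacities, for the spectra of all measures, or for the Green form of an arbitrary graph.

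Our construction borrows several ideas. As in \cite{BKR,HHR,R,RST}, sets are split until their boundary is well connected. The alternative between a balanced cut and a well connected remainder is taken from \cite{ST}. Cuts with buffers appear in \cite{MMSV}, and enlargements of small overlap in \cite{AP,JLNRS}. The new point is to replace flows and minimum cuts by solutions of a Dirichlet problem with killing. A Caccioppoli inequality then prevents the losses from multiplying along the hierarchy.

Section~\ref{setup} fixes the notation. The results for finite graphs are stated and proven in Section~\ref{main}, and Section~\ref{infinite} extends the spectral estimates to infinite graphs. In Section~\ref{lowerbound} we show that on the hypercube every tree loses a factor of order at least $\log n/(\log\log n)^{2}$.

\section{The set up}\label{setup}

Throughout, $A$ denotes a positive universal constant whose value may change between occurrences.

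\subsection{Graphs and Laplacians}
Let $X$ be a finite or countably infinite set. A \emph{graph} over $X$ is a pair $(b,c)$, where $b:X\times X\to[0,\infty)$ is symmetric, vanishes on the diagonal and has summable rows, and $c:X\to[0,\infty)$. On the space $C_{c}(X)$ of finitely supported real functions we consider the form
\[
Q(u)=\frac12\sum_{x,y\in X}b(x,y)(u(x)-u(y))^{2}+\sum_{x\in X}c(x)u(x)^{2}.
\]
We always assume that $Q(u)=0$ holds only for constant $u$. This is the case if $b$ is connected.

A \emph{measure} is a function $m:X\to[0,\infty)$. We write $m(W)=\sum_{x\in W}m(x)$ and $\|u\|_{m}^{2}=\sum_{x}u(x)^{2}m(x)$. For $\lm>0$, let $N(\lm)=N_{m}(\lm)$ be the supremum of the dimensions of the subspaces of $C_{c}(X)$ on which $Q(u)<\lm\|u\|_{m}^{2}$ for all $u\neq0$. If $m$ has full support, the closure of $Q$ in $\ell^{2}(X,m)$ defines the Laplacian
\[
Lu(x)=\frac1{m(x)}\Big(\sum_{y\in X}b(x,y)(u(x)-u(y))+c(x)u(x)\Big),
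\]
see \cite{KLW}. By the min-max principle, $N(\lm)$ is then the rank of the spectral projection of $L$ for $[0,\lm)$. We write $\lm_{0}$ and $\lm_{0}^{\mathrm{ess}}$ for the bottom of the spectrum and of the essential spectrum. For finite $X$ the eigenvalues are denoted by $\lm_{0}\le\lm_{1}\le\dots$. All finite increasing lists are continued by $+\infty$.

Measures without full support arise from potentials. If $X$ is finite and $V\ge0$, then the number of negative eigenvalues of $L-V$ is $N_{Vm}(1)$.

\subsection{Capacities and Green functions}
For $C\subseteq C^{*}\subseteq X$ with $C$ finite, let
\[
\cp(C,C^{*})=\inf\{Q(u)\mid u\in C_{c}(X),\ u=1\mbox{ on }C,\ u=0\mbox{ outside }C^{*}\}
\]
and $\cp(C)=\cp(C,X)$. For the rest of this section let $X$ be finite. Then the infimum is attained by a function $e$ with $0\le e\le1$, and Green's formula gives
\[
\cp(C,C^{*})=\sum_{x\in C,\,y\notin C}b(x,y)|e(x)-e(y)|+c(C).
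\]
Up to the potential term, this is the boundary measure of $C$ as in \cite{BKW}, taken with respect to the pseudo metric $|e(x)-e(y)|$.

For $\mu:X\to\R$, the dual form is
\[
Q^{*}(\mu)=\sup_{u}\Big(2\sum_{x\in X}\mu(x)u(x)-Q(u)\Big)\in[0,\infty].
\]
If $c\neq0$, then $Q^{*}(\mu)=\sum_{x,y}G(x,y)\mu(x)\mu(y)$, where the \emph{Green function} $G$ is the inverse of the matrix of $Q$. If $c=0$, then $Q^{*}(1_{x}-1_{y})$ is the effective resistance between $x$ and $y$.

\subsection{Trees and cubes}
A \emph{tree over} $X$ is a finite tree $T$ with a root $\ast$ whose leaves are the points of $X$, together with a conductance $\ka(v)\ge0$ on the edge from each node $v\ne\ast$ to its parent. The set $C_{v}\subseteq X$ of leaves at or below $v$ is called the \emph{cube} of $v$. Sums and counts over $v$ always run over the nodes other than the root. Any two cubes are nested or disjoint, and the \emph{height} of $T$ is the largest number of nodes whose cubes contain a given point.

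We ground the tree at the root and take the trace of its energy on the leaves. In terms of the increments $s_{v}$ along the edges, this is the form
\[
Q_{T}(u)=\min\Big\{\sum_{v}\ka(v)s_{v}^{2}\ \Big|\ u=\sum_{v}s_{v}1_{C_{v}}\Big\}.
\]
Its dual form is
\[
Q_{T}^{*}(\mu)=\sum_{v}\frac{\mu(C_{v})^{2}}{\ka(v)},
\]
where $0/0=0$. If all conductances are positive, the Green function of $Q_{T}$ is $G_{T}(x,y)=\sum_{v:\,x,y\in C_{v}}1/\ka(v)$. The quantities $N^{T}$, $\lm_{k}^{T}$ and $\cp_{T}$ are defined as above with $Q_{T}$ in place of $Q$.

\section{Tree approximation and Cheeger inequalities}\label{main}
In this section $(b,c)$ is a graph over a finite set $X$ with $n\ge2$ elements, and
\[
\ell=\lceil\log_{2}n\rceil,\qquad D=12\ell,\qquad M=4D^{2}.
\]

\subsection{Main results}

\begin{thm}\label{t:tree}
There is a random tree $T$ over $X$, with finitely many realizations, each of height at most $D$, such that the following holds.
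\begin{itemize}
\item[(a)] Every realization satisfies $Q_{T}\le A\ell^{10}Q$.
\item[(b)] For every realization there are sets $C_{v}^{*}\supseteq C_{v}$ with
\[\cp(C_{v},C_{v}^{*})\le\ka(v),\]
such that each $x\in X$ lies in $C_{v}^{*}$ for at most $M$ nodes $v$.
\item[(c)] $\E\,Q_{T}^{*}(\mu)\le A\ell\, Q^{*}(\mu)$ for all $\mu:X\to\R$.
\end{itemize}
\end{thm}

\begin{Remark}
For $c\ne0$, parts (a) and (c) say that
\[
G\le A\ell^{10}G_{T}\qquad\mbox{and}\qquad \E\,G_{T}\le A\ell\,G
\]
in the order of positive semidefinite matrices. Thus, the covariance of the Gaussian free field on any graph is comparable to an average of covariances of Gaussian branching random walks. For $c=0$ and $\mu=1_{x}-1_{y}$ we recover, with a larger exponent, the theorem of \cite{Ba,FRT} for resistance metrics. Part (c) extends it from dipoles to all charges.
\end{Remark}

We now fix one realization and define the \emph{boundary measure} of its cubes by
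\[
|\partial C_{v}|=\cp(C_{v},C_{v}^{*}).
\]
Neither the cubes nor their boundary measures depend on a vertex measure. Given a measure $m$, we let
\[
\cN(\lm)=\#\{v\mid |\partial C_{v}|<\lm\, m(C_{v})\}.
\]
If $m$ has full support, we denote by $\al_{0}\le\al_{1}\le\dots$ the isoperimetric ratios $|\partial C_{v}|/m(C_{v})$ in increasing order.

\begin{thm}\label{t:cheeger}
For every measure $m$ and every $\lm>0$,
\[
\frac1{2M}\,\cN\Big(\frac{\lm}{4M}\Big)\le N(\lm)\le\cN(A\ell^{11}\lm).
\]
If $m$ has full support, then for all $k\ge0$,
\[
\frac{\al_{k}}{A\ell^{11}}\le\lm_{k}\le A\ell^{2}\al_{2Mk}
\qquad\mbox{and}\qquad
\frac{\lm_{k}^{T}}{A\ell^{10}}\le\lm_{k}\le A\ell^{3}\lm^{T}_{2Mk}.
\]
\end{thm}

The first estimate also counts the negative eigenvalues of $L-V$ for all potentials $V\ge0$. The same tree determines the capacities of all sets.

\begin{thm}\label{t:cap}
For every $W\subseteq X$,
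\[
\cp(W)\le\min_{I}\sum_{v\in I}|\partial C_{v}|\le D^{2}\cp_{T}(W)\le A\ell^{12}\cp(W),
\]
where $I$ runs over the sets of nodes whose cubes cover $W$.
\end{thm}

\subsection{A Caccioppoli inequality}\label{s:cacc}
Until Section~\ref{s:proofs} we assume that $b(x,y)>0$ for all $x\ne y$. For $U\subseteq X$ and $u:U\to\R$, let
\begin{align*}
Q_{U}(u)&=\frac12\sum_{x,y\in U}b(x,y)(u(x)-u(y))^{2},\\
\Delta_{U}u(x)&=\sum_{y\in U}b(x,y)(u(x)-u(y)).
\end{align*}
For $\#U\ge2$ and a measure $\rho$ on $U$ we define
\[
[\rho]_{U}=\sup\Big\{\frac{\|g\|_{\rho}^{2}}{Q_{U}(g)}\ \Big|\ g:U\to\R,\ 0<\#\supp g\le\tfrac12\#U\Big\}.
\]
This quantity is finite, and it is monotone and sublinear in $\rho$. It is small if $\rho$ is well connected to the majority of the vertices of $U$. Let $a$ be a median of $u$ on $U$, that is, $\{u>a\}$ and $\{u<a\}$ each contain at most half of $U$. Applying the definition to $(u-a)_{+}$ and $(u-a)_{-}$ gives
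\begin{equation}\label{e:median}
\|u-a\|_{\rho}^{2}\le[\rho]_{U}\,Q_{U}(u).
\end{equation}

Let $f:U\to[0,1]$. We call $W\subseteq U$ a \emph{level set} of $f$ if $f(x)\ge f(y)$ for all $x\in W$ and $y\in U\setminus W$. We associate with $f$ and $W$ the measure
\[
\ga_{f,W}(x)=\sum_{y\in U}b(x,y)|f(x)-f(y)|\big(|f(x)-f(y)|+|1_{W}(x)-1_{W}(y)|\big)
\]
on $U$. It is the sum of the energy density of $f$ and the flux of $f$ through the boundary of $W$. Note that $\ga_{f,W}=\ga_{1-f,U\setminus W}$.

\begin{lemma}\label{l:cacc}
Let $f:U\to[0,1]$ satisfy $\Delta_{U}f\le\rho$ for a measure $\rho$, and let $W$ be a level set of $f$. Then, for all $u:U\to\R$,
\[
\|u\|^{2}_{\ga_{f,W}}\le25\big(Q_{U}(u)+\|u\|_{\rho}^{2}\big).
\]
In particular, $[\ga_{f,W}]_{U}\le25(1+[\rho]_{U})$.
\end{lemma}
\begin{proof}
We sum over unordered pairs in $U$ and write $\nabla g$ and $\ov g$ for the difference and the mean of $g$ on a pair. Let $P=\|u\|_{\rho}^{2}$ and
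\[
I=\sum b\,\ov{u^{2}}\,(\nabla f)^{2},\qquad J=\sum b\,|\nabla f|\,|\nabla (u^{2})|.
\]
Since $|\nabla (u^{2})|\le2(\ov{u^{2}})^{1/2}|\nabla u|$, we have $J\le I/2+2Q_{U}(u)$. We test the inequality $\Delta_{U}f\le\rho$ with $u^{2}f$ and use $\nabla(u^{2}f)=\ov{u^{2}}\,\nabla f+\ov f\,\nabla (u^{2})$. This gives $I\le P+J$. Hence,
\[
I\le2P+4Q_{U}(u)\qquad\mbox{and}\qquad J\le P+4Q_{U}(u).
\]
Testing with $u^{2}1_{W}$ instead gives
\[
F:=\sum_{x\in W,\,y\in U\setminus W}b(x,y)(f(x)-f(y))u(x)^{2}\le P+J\le2P+4Q_{U}(u).
\]
The same sum with $u(y)^{2}$ in place of $u(x)^{2}$ is at most $2F+2Q_{U}(u)$, because $|\nabla f|\le1$. Therefore,
\[
\|u\|_{\ga_{f,W}}^{2}\le2I+3F+2Q_{U}(u)\le10P+22Q_{U}(u).\qedhere
\]
\end{proof}

\subsection{Cutting a set}
Let $\theta=1/(2\ell+2)$. We call $f:U\to[0,1]$ \emph{balanced} if
\[
\#\supp f\le\tfrac34\#U\qquad\mbox{and}\qquad\#\{f\ge\theta\}\ge\tfrac18\#U.
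\]
The next lemma is the key step. Either there is a balanced function to which Lemma~\ref{l:cacc} applies, or one can cut off a small part of $U$ so that both the remaining measure and the new boundary are well connected to the majority.

\begin{lemma}\label{l:cut}
Let $\#U\ge2$ and let $\rho$ be a measure on $U$. Then there is $f:U\to[0,1]$ with $\Delta_{U}f\le\rho$ such that one of the following holds.
\begin{itemize}
\item[(i)] $f$ is balanced.
\item[(ii)] $\#\supp f\le\frac14\#U$, $[(1-f)^{2}\rho]_{U}\le2$, and $\Delta_{U}(1-f)\le q$ for a measure $q$ with $[q]_{U}\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
For $S\subsetneq U$, let $h_{S}$ be the solution of
\[
(\Delta_{U}+\rho)h_{S}=0\ \mbox{ on }S,\qquad h_{S}=1\ \mbox{ on }U\setminus S.
\]
By the maximum principle and the positivity of $b$, it exists, is unique, and satisfies $0<h_{S}\le1$. We call $S$ \emph{admissible} if $\#S\le\frac34\#U$ and $1-h_{S}\ge\theta$ on at least half of $S$. The empty set is admissible. Let $S$ be an admissible set of maximal cardinality and put
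\[
h=h_{S},\qquad f=1-h,\qquad q=(\Delta_{U}+\rho)h.
\]
Then $q=0$ on $S$. Outside $S$ the function $h$ attains its maximum, so $q\ge0$ there. Hence, $\Delta_{U}f=\rho h-q\le\rho$ and $\Delta_{U}h\le q$. If $\#S>\frac14\#U$, then $f$ is balanced. We assume from now on that $\#S\le\frac14\#U$.

Let $\Delta^{h}$ and $Q^{h}$ be defined like $\Delta_{U}$ and $Q_{U}$, with the weights $b(x,y)h(x)h(y)$. Then $Q^{h}\le Q_{U}$. As $hq=q$, the ground state transform reads
\begin{equation}\label{e:gst}
h\,(\Delta_{U}+\rho)(hg)=(\Delta^{h}+q)g\qquad\mbox{for all }g:U\to\R.
\end{equation}
Multiplying by $g$ and summing yields $\|hg\|_{\rho}^{2}\le Q_{U}(g)+\|g\|_{q}^{2}$. Thus, $[h^{2}\rho]_{U}\le1+[q]_{U}$, and it remains to show that $[q]_{U}\le1$.

Suppose the contrary. Then there is $B\subseteq U$ with $\#B\le\frac12\#U$ such that the maximum $\beta$ of $\|g\|_{q}^{2}/Q^{h}(g)$ over the nonzero functions supported in $B$ exceeds $1$. Let $g\ge0$ be a maximizer with $\max g=1$. We have $\Delta^{h}g=qg/\beta$ on $B$ and $\Delta^{h}g\le0$ outside $B$, so
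\[
\Delta^{h}g\le q\qquad\mbox{on }U.
\]
At a point where $g=1$ we have $\Delta^{h}g>0$, since $g$ vanishes somewhere. Hence $q>0$ there, and the point is not in $S$. It follows that $\nu(s)=\#(\{g>s\}\setminus S)$ satisfies $1\le\nu(s)\le2^{\ell}$ for $0\le s<1$. Since $2\ell\theta<1$, there is $s\in\{0,2\theta,\dots,2(\ell-1)\theta\}$ with
\begin{equation}\label{e:pigeon}
\nu(s)\le2\nu(s+2\theta).
\end{equation}
Let $S'=S\cup\{g>s\}$. Then $S'$ is strictly larger than $S$ and $\#S'\le\frac34\#U$.

The function $g_{1}=\frac12(g-s)_{+}$ satisfies $\Delta^{h}g_{1}\le q/2$ and $g_{1}\le1/2$. Therefore, $(\Delta^{h}+q)(1-g_{1})\ge0$. By \eqref{e:gst}, the function $h(1-g_{1})$ is a supersolution for $\Delta_{U}+\rho$, and it equals $1$ outside $S'$. The maximum principle gives $h_{S'}\le h(1-g_{1})$, whence
\[
1-h_{S'}\ge\max\{f,g_{1}\}.
\]
Now $f\ge\theta$ on at least half of $S$, and by \eqref{e:pigeon} we have $g_{1}\ge\theta$ on at least half of $S'\setminus S$. So $S'$ is admissible, which contradicts the maximality of $S$.
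\end{proof}

In case (ii) the remainder may be all of $U$. To make progress we then use the following lemma.

\begin{lemma}\label{l:balanced}
Let $\#U\ge2$. There is a balanced $f:U\to[0,1]$ such that $\Delta_{U}f\le\rho$ for a measure $\rho$ with $[\rho]_{U}\le4$.
\end{lemma}
\begin{proof}
The set of measures $\si$ with $[\si]_{U}\le1$ is compact and convex, and it contains a measure of full support. Let $\si$ maximize $\sum_{x\in U}\log\si(x)$ on this set. Differentiating along segments shows that
\[
\sum_{x\in U}\frac{\si'(x)}{\si(x)}\le\#U\qquad\mbox{whenever }[\si']_{U}\le1.
\]
We apply Lemma~\ref{l:cut} to $\rho=4\si$. In case (ii), the measure $\si'=2\si1_{\{f=0\}}$ would satisfy $[\si']_{U}\le1$ and $\sum_{x}\si'(x)/\si(x)\ge\frac32\#U$. Hence, $f$ is balanced.
\end{proof}

\subsection{Construction of the tree}
We put
\[
\eps=\frac{\theta}{4D},\qquad R=\frac{25}{\eps^{2}},\qquad \de=\frac1{2RM}.
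\]
We construct generations of \emph{cells}. A cell is a nonempty set $U\subseteq X$ which comes with a measure $\om_{U}$ on $U$ and a subset $C_{U}\subseteq U$, and which is declared either \emph{free} or \emph{anchored}. Cells at different places in the genealogy are regarded as different even if they agree as sets. Measures are extended by zero where necessary.

Generation $0$ consists of the free cell $X$ with $\om_{X}=c$ and $C_{X}=X$. A free cell with one element is called \emph{terminal} and has no children. Every other cell $U$ receives a function $f_{U}$ as follows.
\begin{itemize}
\item If $U$ is free, then $f_{U}$ is given by Lemma~\ref{l:cut}, applied to $U$ and $\rho=\de\om_{U}$.
\item If $U$ is anchored, then $f_{U}$ is given by Lemma~\ref{l:balanced}, applied to the parent of $U$.
\end{itemize}
The choices in the lemmas are made by a fixed deterministic rule. Next, we draw a threshold $t=t_{U}$ uniformly from $[\theta/4,3\theta/4]$, independently of all other thresholds, and put
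\[
\ga_{U}=\eps^{-2}\ga_{f_{U},\{f_{U}>t\}}.
\]
Here, the right hand side is formed in the set on which $f_{U}$ is defined, which contains $U$. The children of $U$ are the nonempty ones among the sets
\[
U^{+}=U\cap\{f_{U}>t-\eps\},\qquad U^{-}=U\cap\{f_{U}<t+\eps\},
\]
and they are equipped with
\begin{gather*}
C_{U^{+}}=C_{U}\cap\{f_{U}>t\},\qquad C_{U^{-}}=C_{U}\cap\{f_{U}\le t\},\\
\om_{U^{\pm}}=(\om_{U}+\ga_{U})1_{U^{\pm}}.
\end{gather*}
The child $U^{-}$ is anchored if $U$ is free and $f_{U}$ is not balanced, so that case (ii) of Lemma~\ref{l:cut} holds. All other children are free.

Note that $0<t-\eps<t+\eps<\theta$. Hence, the free children of a free cell $U$, as well as the children of its anchored child, have at most $\frac78\#U$ elements. A free cell of generation $j$ therefore has at most $(7/8)^{j/2}n$ elements. Since every anchored cell has a free child, only the generations $0,\dots,D-1$ occur. The cells, their measures and the sets $C_{U}$ depend on a threshold $t$ only through the position of $t$ and $t\pm\eps$ among finitely many values. So the construction has finitely many outcomes.

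For a cell $U$, let $\hat U$ be its closest anchored strict ancestor, and let $\hat U=\ast$ if there is none. The nodes of the tree $T$ are $\ast$ and the anchored or terminal cells $V$ with $C_{V}\ne\emptyset$. The parent of $V$ in $T$ is $\hat V$, and
\[
\ka(V)=\om_{V}(V),\qquad C_{V}^{*}=V.
\]
The sets $C_{U^{\pm}}$ partition $C_{U}$. Hence, for each $x\in X$ there is exactly one terminal cell $V$ with $C_{V}=\{x\}$, and we identify it with $x$. In this way $T$ is a tree over $X$ of height at most $D$, and the cube of $V$ is $C_{V}$.

Let $\Omega$ be the event that every $x\in X$ lies in at most $M$ cells.

\begin{lemma}\label{l:overlap}
The event $\Omega$ has probability at least $1/2$.
\end{lemma}
\begin{proof}
Fix $x$ and let $Z_{j}$ be the number of cells of generation $j$ which contain $x$. Both children of a cell $U$ contain $x$ only if $|f_{U}(x)-t_{U}|<\eps$. Given the thresholds of the earlier generations, these events are independent and have probability at most $4\eps/\theta=1/D$. For $0\le s\le1$ we obtain
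\[
\E(1+s)^{Z_{j+1}}\le\E\big((1+s)(1+s/D)\big)^{Z_{j}}\le\E\big(1+(1+2/D)s\big)^{Z_{j}}.
\]
Since $(1+2/D)^{D}\le e^{2}$ and $Z_{0}=1$, iteration gives $\E(1+e^{-2})^{Z_{j}}\le2$ for $j<D$. As $(1+e^{-2})^{48}\ge2^{8}$, the probability of $Z_{j}>4D$ is at most $2\cdot2^{-8\ell}$. Summing over $x$ and $j$ gives at most $24\ell\,2^{-7\ell}<1/2$.
\end{proof}

\subsection{Form estimates}
The next three lemmas correspond to the three parts of Theorem~\ref{t:tree}.

\begin{lemma}\label{l:a}
On $\Omega$ we have $Q_{T}\le146RM^{3}Q$.
\end{lemma}
\begin{proof}
Let $u:X\to\R$. We put $a_{\ast}=0$ and $a_{V}=u(x)$ for a terminal cell $V=\{x\}$. For an anchored cell $V$, we let $a_{V}$ be a median of $u$ on the parent cell of $V$.

Let $V$ be anchored with parent $U$. Then case (ii) of Lemma~\ref{l:cut} holds for $f_{U}$. Since $1-f_{U}\ge1/2$ on $V$, we get $[\om_{U}1_{V}]_{U}\le8/\de$. Lemma~\ref{l:cacc}, applied to $1-f_{U}$, gives $[\ga_{U}]_{U}\le2R$. Applied to $f_{V}$, it gives $[\ga_{V}]_{U}\le5R$. As $8/\de+7R\le23RM$, we infer from \eqref{e:median} that
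\begin{equation}\label{e:anchored}
\|u-a_{V}\|^{2}_{\om_{V}+\ga_{V}}\le23RM\,Q_{U}(u).
\end{equation}

For an arbitrary cell $W$, let $e_{W}=\|u-a_{\hat W}\|_{\om_{W}}^{2}$, and let $E=\sum_{W}e_{W}$ be the sum over all cells. If $U$ is free and not terminal, then $\Delta_{U}f_{U}\le\de\om_{U}$, and Lemma~\ref{l:cacc} yields
\begin{equation}\label{e:free}
\|u-a_{\hat U}\|_{\ga_{U}}^{2}\le R\,Q_{U}(u)+R\de\, e_{U}.
\end{equation}

Put $\beta_{\ast}=c$, and $\beta_{V}=\om_{V}+\ga_{V}$ for anchored $V$. By construction,
\[
\om_{W}=\Big(\beta_{\hat W}+\sum_{U}\ga_{U}\Big)1_{W},
\]
where $U$ runs over the strict ancestors of $W$ which lie strictly below $\hat W$, and over all strict ancestors if $\hat W=\ast$. These cells are free and satisfy $\hat U=\hat W$. Every point lies in at most $M$ cells $W$. Therefore,
\[
E\le M\Big(\|u\|_{c}^{2}+\sum_{V}\|u-a_{V}\|_{\beta_{V}}^{2}+\sum_{U}\|u-a_{\hat U}\|_{\ga_{U}}^{2}\Big),
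\]
where $V$ runs over the anchored cells and $U$ over the free cells which are not terminal. For the same reason, $\sum_{U}Q_{U}(u)\le MQ(u)$. Each free cell has at most one anchored child, so \eqref{e:anchored} and \eqref{e:free} give
\[
E\le M(1+23RM^{2}+RM)Q(u)+MR\de E\le25RM^{3}Q(u)+\tfrac12E.
\]
Thus, $E\le50RM^{3}Q(u)$.

Finally, the increments $s_{V}=a_{V}-a_{\hat V}$ along $T$ satisfy $u=\sum_{V}s_{V}1_{C_{V}}$ and
\[
\ka(V)s_{V}^{2}\le2e_{V}+2\|u-a_{V}\|^{2}_{\om_{V}}.
\]
The last term vanishes for terminal cells and is bounded by \eqref{e:anchored} for anchored cells. Hence,
\[
Q_{T}(u)\le2E+46RM^{2}Q(u)\le146RM^{3}Q(u).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:b}
Every cell $U$ satisfies $\cp(C_{U},U)\le\om_{U}(U)$.
\end{lemma}
\begin{proof}
Let $\ph_{X}=1$. Recursively, we define
\[
\ph_{U^{\pm}}=\min\Big\{\ph_{U},\Big(1\pm\frac{f_{U}-t_{U}}{\eps}\Big)_{+}\Big\}\quad\mbox{on }U
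\]
and $\ph_{U^{\pm}}=0$ outside $U$. Then $0\le\ph_{U}\le1$, $\ph_{U}=1$ on $C_{U}$, and $\ph_{U}=0$ outside $U$. We claim that
\[
c(x)+\sum_{y\in X}b(x,y)(\ph_{U}(x)-\ph_{U}(y))^{2}\le\om_{U}(x)\qquad\mbox{for }x\in U.
\]
This is clear for the initial cell. When we pass from $U$ to a child, the terms with $y\notin U$ do not increase. A term with $y\in U$ increases by at most $\eps^{-2}b(x,y)(f_{U}(x)-f_{U}(y))^{2}$, and these numbers add up to at most $\ga_{U}(x)$. This proves the claim. Summing over $x\in U$ gives $Q(\ph_{U})\le\om_{U}(U)$.
\end{proof}

\begin{lemma}\label{l:c}
$\E\,Q_{T}^{*}(\mu)\le D\,Q^{*}(\mu)$ for all $\mu:X\to\R$.
\end{lemma}
\begin{proof}
For $x\ne y$ there is a unique cell $U$ such that $x,y\in C_{U}$ and exactly one of $f_{U}(x)$, $f_{U}(y)$ exceeds $t_{U}$. We put $d(x,y)=|f_{U}(x)-f_{U}(y)|>0$. In each generation, at most one cell $U$ has $x,y\in C_{U}$. Given the earlier thresholds, it separates $x$ and $y$ with probability at most $2|f_{U}(x)-f_{U}(y)|/\theta$. Hence,
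\begin{equation}\label{e:d}
\E\,\frac1{d(x,y)}\le\frac{2D}{\theta}\le\frac1{2\eps^{2}}.
\end{equation}
Let $V$ be a node of $T$, $x\in C_{V}$ and $y\notin C_{V}$. The cell $U$ which separates $x$ and $y$ is a strict ancestor of $V$, and $\eps^{-2}b(x,y)d(x,y)$ is one of the flux terms in $\ga_{U}(x)$. It follows that
\begin{equation}\label{e:kappa}
\ka(V)\ge c(C_{V})+\eps^{-2}\sum_{x\in C_{V},\,y\notin C_{V}}b(x,y)d(x,y).
\end{equation}

We may assume that $Q^{*}(\mu)<\infty$. Then $\mu=\Delta_{X}w+cw$ for some $w$, and $Q^{*}(\mu)=Q(w)$. We have
\[
\mu(C_{V})=\sum_{x\in C_{V}}c(x)w(x)+\sum_{x\in C_{V},\,y\notin C_{V}}b(x,y)(w(x)-w(y)).
\]
By \eqref{e:kappa} and the Cauchy-Schwarz inequality,
\[
\frac{\mu(C_{V})^{2}}{\ka(V)}\le\sum_{x\in C_{V}}\Big(c(x)w(x)^{2}+\eps^{2}\sum_{y\ne x}\frac{b(x,y)(w(x)-w(y))^{2}}{d(x,y)}\Big).
\]
We sum over $V$, use that $T$ has height at most $D$, and take expectations with the help of \eqref{e:d}.
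\end{proof}

\subsection{Proof of the theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:tree}]
Suppose first that $b$ is positive off the diagonal, and condition the tree constructed above on $\Omega$. Since $RM^{3}\le A\ell^{10}$, Lemma~\ref{l:a} gives (a). Part (b) follows from Lemma~\ref{l:b} and the definition of $\Omega$. By Lemma~\ref{l:overlap}, conditioning increases the expectation in Lemma~\ref{l:c} at most by a factor $2$, which gives (c).

In general, we add a constant $\eta>0$ to $b$ off the diagonal. Since $Q$ vanishes only on constants, the new form $Q'$ satisfies $Q\le Q'\le2Q$ for small $\eta$. The random tree for $Q'$ then has the required properties for $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cheeger}]
The minimizers $(s_{v})$ in the definition of $Q_{T}(u)$ are characterized by linear equations, so they can be chosen linearly in $u$. Since $T$ has height at most $D$,
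\[
\|u\|_{m}^{2}\le D\sum_{v}s_{v}^{2}m(C_{v}).
\]
Suppose that $s_{v}=0$ for all $v$ with $|\partial C_{v}|<D\lm m(C_{v})$. As $|\partial C_{v}|\le\ka(v)$, we then have $\lm\|u\|_{m}^{2}\le Q_{T}(u)$. These $u$ form a subspace of codimension at most $\cN(D\lm)$. Together with Theorem~\ref{t:tree}~(a), this shows
\begin{equation}\label{e:upper}
N^{T}(\lm)\le\cN(D\lm)\qquad\mbox{and}\qquad N(\lm)\le N^{T}(A\ell^{10}\lm).
\end{equation}

For the converse, let $I$ be the set of nodes with $|\partial C_{v}|<\lm m(C_{v})$. By normalizing the minimizers for the capacities, we find functions $\psi_{v}$, $v\in I$, which are supported in $C_{v}^{*}$ and satisfy $\|\psi_{v}\|_{m}=1$ and $Q(\psi_{v})<\lm$. At most $M$ of them are nonzero at any vertex. Hence, for $z\in\R^{I}\setminus\{0\}$ and $u_{z}=\sum_{v}z_{v}\psi_{v}$,
\[
\|u_{z}\|_{m}^{2}\le M|z|^{2}\qquad\mbox{and}\qquad Q(u_{z})<2M\lm|z|^{2}.
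\]
The Gram matrix of the $\psi_{v}$ with respect to $m$ thus has trace $\#I$ and norm at most $M$. So at least $\#I/(2M)$ of its eigenvalues are at least $1/2$. On the span of the corresponding eigenvectors, the map $z\mapsto u_{z}$ is injective and $Q(u_{z})<4M\lm\|u_{z}\|_{m}^{2}$ for $z\neq0$. Therefore,
\begin{equation}\label{e:lower}
\cN(\lm)\le2M\,N(4M\lm).
\end{equation}

The first statement follows from \eqref{e:upper} and \eqref{e:lower}. If $m$ has full support, then \eqref{e:upper} gives $\al_{k}\le D\lm_{k}^{T}$ and $\lm_{k}^{T}\le A\ell^{10}\lm_{k}$. If $\lm>\al_{2Mk}$, then $\cN(\lm)>2Mk$, and so $N(4M\lm)>k$ by \eqref{e:lower}. This shows $\lm_{k}\le4M\al_{2Mk}$, and the remaining statements follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cap}]
For the first inequality we take the pointwise maximum of the minimizers for $\cp(C_{v},C_{v}^{*})$, $v\in I$, and use $Q(\max\{u,w\})\le Q(u)+Q(w)$. Now let $u=\sum_{v}s_{v}1_{C_{v}}$ be equal to $1$ on $W$. The cubes with $s_{v}\ge1/D$ cover $W$, and the sum of their boundary measures is at most $D^{2}\sum_{v}\ka(v)s_{v}^{2}$. This gives the second inequality. The third one follows from Theorem~\ref{t:tree}~(a).
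\end{proof}

\section{Infinite graphs}\label{infinite}
Let $(b,c)$ be a connected graph over a countably infinite set $X$. It need not be locally finite. We fix any partition of $X$ into sets $F_{1},F_{2},\dots$ with
\[
2\le\#F_{j}\le2^{j}.
\]
For instance, we may enumerate the vertices and form consecutive blocks of size $2^{j}$. For a graph of polynomial growth, such as the antitrees considered in \cite{BKW}, enumerating by the distance to a root makes $j$ comparable to the logarithm of this distance.

The trace of $Q$ on $F_{j}$ is
\[
Q_{j}(u)=\inf\{Q(w)\mid w\in C_{c}(X),\ w=u\mbox{ on }F_{j}\}.
\]
If $w$ is required to be supported in a finite set $Y\supseteq F_{j}$, we obtain a Schur complement $Q_{j,Y}$. It is the form of a graph over $F_{j}$, as one sees by eliminating one vertex at a time. The forms $Q_{j,Y}$ decrease to $Q_{j}$ as $Y$ increases to $X$. Hence, $Q_{j}$ is the form of a graph over $F_{j}$ as well. Since $b$ is connected, it vanishes only on constants.

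We apply Theorem~\ref{t:tree} to each $Q_{j}$ and fix a realization. This gives cubes $C_{v}\subseteq C_{v}^{*}\subseteq F_{j}$, whose boundary measures are capacities in the original graph,
\[
|\partial C_{v}|=\cp\big(C_{v},\,C_{v}^{*}\cup(X\setminus F_{j})\big).
\]
Again, these data do not depend on a measure. Given a measure $m$, let $\cN_{j}(\lm)$ be the number of nodes of the $j$-th tree with $|\partial C_{v}|<\lm m(C_{v})$. If $m$ has full support, let $\al^{(j)}$ be the smallest ratio $|\partial C_{v}|/m(C_{v})$ in the $j$-th tree.

\begin{thm}\label{t:infinite}
For every measure $m$ and every $\lm>0$,
\[
\sum_{j\ge1}\frac1{Aj^{4}}\,\cN_{j}\Big(\frac{\lm}{Aj^{2}}\Big)\le N(\lm)\le\sum_{j\ge1}\cN_{j}(Aj^{13}\lm).
\]
\end{thm}
\begin{proof}
Let $N_{j}$ be the counting function of $Q_{j}$ and $m1_{F_{j}}$. If $Q_{j}(u)<\lm\|u\|_{m}^{2}$ for all nonzero $u$ in a space of functions on $F_{j}$, then the same is true for $Q_{j,Y}$ with $Y$ large, by compactness of the unit sphere. Extension to $Y$ with minimal energy is linear and injective, and it does not decrease $\|\cdot\|_{m}$. Hence, $N_{j}(\lm)\le N(\lm)$. As $\sum_{j}(2j^{2})^{-1}\le1$, we get
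\[
\sum_{j\ge1}\frac{N_{j}(\lm)}{2j^{2}}\le N(\lm).
\]

On the other hand, for each $j$ there is a space of functions on $F_{j}$, of codimension $N_{j}(2j^{2}\lm)$, on which $2j^{2}\lm\|u\|_{m}^{2}\le Q_{j}(u)$. If the restrictions of $w\in C_{c}(X)$ lie in all these spaces, then $\lm\|w\|_{m}^{2}\le\sum_{j}(2j^{2})^{-1}Q(w)\le Q(w)$. Therefore,
\[
N(\lm)\le\sum_{j\ge1}N_{j}(2j^{2}\lm).
\]
It remains to apply Theorem~\ref{t:cheeger} to each $Q_{j}$, where $\ell\le j$.
\end{proof}

We deduce two-sided counterparts of the Cheeger inequalities in \cite{BKW}. Recall that the graph is \emph{transient} if for each $x\in X$ the ratio $u(x)^{2}/Q(u)$ is bounded on $C_{c}(X)\setminus\{0\}$.

\begin{thm}\label{t:ess}
If the graph is transient and $m$ has full support, then
\begin{align*}
\inf_{j\ge1}\frac{\al^{(j)}}{Aj^{13}}&\le\lm_{0}\le\inf_{j\ge1}\al^{(j)},\\
\liminf_{j\to\infty}\frac{\al^{(j)}}{Aj^{13}}&\le\lm_{0}^{\mathrm{ess}}\le\liminf_{j\to\infty}\al^{(j)}.
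\end{align*}
\end{thm}
\begin{proof}
By Theorem~\ref{t:infinite}, $N(\lm)$ vanishes for $\lm$ below the first lower bound and is finite for $\lm$ below the second one. The upper bound for $\lm_{0}$ is immediate from the definition of the capacity.

For the last inequality, let $0<\lm<\lm_{0}^{\mathrm{ess}}$. By transience, $0$ is not an eigenvalue, so $\lm_{0}>0$. The spectral projection $P$ of $L$ for $[0,\lm)$ has finite rank, whence $\|1_{F_{j}}P\|\to0$. For $u\in C_{c}(X)$ we have
\begin{align*}
\|1_{F_{j}}u\|_{m}&\le\|1_{F_{j}}Pu\|_{m}+\|u-Pu\|_{m}\\
&\le\big(\|1_{F_{j}}P\|\lm_{0}^{-1/2}+\lm^{-1/2}\big)Q(u)^{1/2}.
\end{align*}
Applying this to functions which equal $1$ on a cube in $F_{j}$ gives $\liminf_{j}\al^{(j)}\ge\lm$.
\end{proof}

\begin{Remark}
A recurrent graph becomes transient if $c$ is increased at one vertex. This changes $N(\lm)$ by at most one and leaves the essential spectrum unchanged. So the cubes of the modified graph give estimates for $N(\lm)$ and $\lm_{0}^{\mathrm{ess}}$ in the recurrent case as well.
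\end{Remark}

\section{Lower bounds on the loss}\label{lowerbound}
Theorem~\ref{t:cheeger} loses a factor both in the index and in the size of the eigenvalues. We show that neither loss can be removed by a better choice of the tree.

\subsection{Example of cycles}
Let $c=0$. As $m$ tends to $1_{\{x,y\}}$, the eigenvalue $\lm_{1}$ tends to $2/Q^{*}(1_{x}-1_{y})$. Suppose that a tree satisfies $\lm_{k}\le\lm_{k}^{T}\le K\lm_{k}$ for $k=0,1$ and all $m$ of full support. Then the effective resistance of the graph agrees with that of the tree up to the factor $K$. On the cycle with $n$ vertices and unit weights, the effective resistance is comparable to the graph distance. By \cite{RR}, every embedding of this metric into a tree has distortion of order at least $n$. Hence, a shift of the index is necessary. For the same reason, the expectation in Theorem~\ref{t:tree}~(c) cannot be omitted.

\subsection{Example of hypercubes}
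Let $X=\{0,1\}^{d}$ with $d\ge2$, so that $\ell=d$. Let $\pi=2^{-d}$ be the uniform probability measure. We put $c=\pi$, $b(x,y)=2^{-d-1}$ if $x$ and $y$ differ in exactly one coordinate, and $b(x,y)=0$ otherwise.

\begin{thm}
Let $T$ be a tree over $X$, of any height, such that $\lm_{0}\le\lm_{0}^{T}\le K\lm_{0}$ for all measures of full support. Then
\[
K\ge\frac{d}{A(\log d)^{2}}.
\]
\end{thm}
\begin{proof}
Since $\lm_{0}^{T}>0$, all conductances of $T$ are positive. For a measure $m$, let $\|G\|_{m}$ be the norm of the matrix $m(x)^{1/2}G(x,y)m(y)^{1/2}$. It is the best constant in each of the inequalities
\[
\|u\|_{m}^{2}\le\|G\|_{m}Q(u)\qquad\mbox{and}\qquad Q^{*}(fm)\le\|G\|_{m}\|f\|_{m}^{2}.
\]
By continuity, the assumption gives $\|G_{T}\|_{m}\le\|G\|_{m}\le K\|G_{T}\|_{m}$ for all measures $m$.

For $0\le r\le1$, let $P_{r}$ be the operator which multiplies the Walsh function with index $S\subseteq\{1,\dots,d\}$ by $r^{\#S}$. The Laplacian on $\ell^{2}(X,\pi)$ multiplies it by $1+\#S$, so its inverse is $\int_{0}^{1}P_{r}\,dr$ and $\|G\|_{\pi}=1$. Bonami's hypercontractive inequality \cite[Chapter~9]{OD} states that $\langle f,P_{r}f\rangle_{\pi}\le\|f\|^{2}_{L^{1+r}(\pi)}$. If $f$ is supported in $C$, then H\"older's inequality turns this into
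\begin{equation}\label{e:hyper}
\langle f,P_{r}f\rangle_{\pi}\le\pi(C)^{\frac{1-r}{1+r}}\|f\|_{\pi}^{2}.
\end{equation}
Let $k=\lceil\log_{2}d\rceil$. We call a cube $C$ of $T$ \emph{small} if $\pi(C)<e^{-d/k}$, and \emph{large} otherwise. Integrating \eqref{e:hyper} over $r$ gives
\begin{equation}\label{e:small}
\|G_{T}\|_{1_{C}\pi}\le\|G\|_{1_{C}\pi}\le\frac{2}{\log(1/\pi(C))}\le\frac{2k}{d}\qquad\mbox{for small }C.
\end{equation}

Let $Y\subseteq X$ be obtained by fixing $k$ uniformly chosen coordinates to uniformly chosen values, and let $\pi_{Y}=2^{k}1_{Y}\pi$. A given index set $S$ consists of fixed coordinates with probability at most $(k/d)^{\#S}$. Expanding $1_{C}$ in Walsh functions and using \eqref{e:hyper}, we find for large $C$ that
\[
\E\,\pi_{Y}(C)^{2}\le\langle1_{C},P_{k/d}1_{C}\rangle_{\pi}\le\pi(C)^{2-2k/d}\le e^{2}\pi(C)^{2}.
\]
Hence, we can fix $Y$ such that the large cubes contribute at most $e^{2}Q_{T}^{*}(\pi)\le e^{2}$ to $\mathcal E=Q_{T}^{*}(\pi_{Y})$. By \eqref{e:small}, the cubes contained in a maximal small cube $C$ contribute at most
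\[
Q_{T}^{*}(1_{C}\pi_{Y})\le\frac{2k}{d}\,2^{k}\pi_{Y}(C).
\]
The maximal small cubes are disjoint and $2^{k}\ge d$. Therefore,
\[
2^{-k}\mathcal E\le\frac{e^{2}+2k}{d}.
\]

Let $Y'$ be the set of $x\in Y$ with $\sum_{y}G_{T}(x,y)\pi_{Y}(y)\le2\mathcal E$, and let $m=1_{Y'}\pi$. By Markov's inequality, $m(Y)\ge2^{-k-1}$. The entries of $G_{T}$ are nonnegative, so the Schur test gives $\|G_{T}\|_{m}\le2^{1-k}\mathcal E$. On the other hand, $Q(1_{Y})=2^{-k-1}(k+2)$. We conclude that
\[
\frac1{k+2}\le\frac{m(Y)}{Q(1_{Y})}\le\|G\|_{m}\le K\|G_{T}\|_{m}\le\frac{2K(e^{2}+2k)}{d}.\qedhere
\]
\end{proof}

\end{document}
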